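\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H^2}
\newcommand{\A}{\mathcal A}
\newcommand{\C}{\mathcal C}
\newcommand{\T}{\mathcal T}
\newcommand{\G}{\Gamma}
\newcommand{\wt}{\widetilde}
\newcommand{\val}{\operatorname{val}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PSL}{\operatorname{PSL}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{definition}[lemma]{Definition}

\begin{document}

\title[Matchings and non-zero friezes]{Matchings and non-zero friezes on surfaces and orbifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
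To a weighted triangulation of a marked surface or orbifold we attach a frieze whose entries are weighted numbers of matchings between vertices and triangles. We prove that every frieze of non-zero integers comes, up to an explicit group of signs, from exactly one reduced weighted triangulation. The surface may be closed, and the entries are not assumed to be positive.
\end{abstract}

\maketitle

\section{Introduction}

Conway and Coxeter~\cite{cc} proved that frieze patterns of positive integers correspond to triangulations of polygons. Broline, Crowe and Isaacs~\cite{bci} then showed that each entry counts matchings between vertices and triangles. The entries are also specialisations of cluster variables of type $A$~\cite{cach}, and this suggests a general notion. Given a cluster algebra $\A$ with trivial coefficients, a \emph{non-zero frieze} is a ring homomorphism $F\colon\A\to\Z$ which vanishes on no cluster variable. It is a \emph{positive frieze} if it is positive on all of them.

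In~\cite{bm}, Baur and Marsh showed that the matching numbers of a triangulated punctured disc form a frieze pattern of type $D_N$. They identified these numbers with specialised cluster variables when the quiver of the triangulation is a Dynkin quiver. They conjectured that this restriction is unnecessary, and that their construction gives all positive friezes. In an appendix to the published version, Thomas proved the first conjecture and disproved the second. Fontaine and Plamondon~\cite{fp} found the missing friezes, and also treated types $B$ and $C$.

After work on the annulus~\cite{gs} and the pair of pants~\cite{cfgt}, Felikson and Tumarkin~\cite{fetu} classified the positive friezes on every surface with non-empty boundary. Each is given by a triangulation and a divisor of the valence of each puncture. For closed surfaces they obtained partial results, and showed by examples that this description fails: the scaling constants need not divide the valences, they need not be integers, and the triangulation need not be unique. Non-zero friezes were classified by Fontaine~\cite{fontaine} in the finite types $A$, $B$, $C$, $D$ and $G_2$.

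We extend the matching construction to all marked surfaces and orbifolds, with or without boundary, and prove that it accounts for all non-zero friezes. By~\cite{fest}, this covers every connected cluster algebra of finite mutation type and rank at least $3$, apart from finitely many exceptional ones.

Here are the statements; full definitions are in Section~\ref{sec:notation}. Let $S$ be a marked surface or orbifold, with cluster algebra $\A$. Let $V$ consist of the marked points and the \emph{special points}, which are the orbifold points of weight $2$. A puncture is \emph{notchable} unless $S$ is closed and has no other puncture. Let $V^{\bowtie}$ consist of $V$ and a further symbol $p^{\bowtie}$ for each notchable puncture $p$. Thus every end of a tagged arc determines an element of $V^{\bowtie}$.

A \emph{weighted triangulation} $W=(\T,g,k)$ consists of a triangulation $\T$ with vertex set $V$, a positive integer $g$, and a map $k\colon V^{\bowtie}\to\Z_{>0}$ such that
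\begin{align}
\val_\T(p)&=g\,k(p)\,k(p^{\bowtie}) &&\text{if $p$ is a notchable puncture;}\label{eq:w1}\\
\val_\T(p)&=g\,k(p)^2 &&\text{if $p$ is a special point;}\label{eq:w2}\\
g&=k(p)=1 &&\text{if $p$ lies on the boundary.}\label{eq:w3}
\end{align}
In Definition~\ref{def:matching} we attach a number of matchings $m_\T(\alpha)$ to each tagged arc $\alpha$. If $\alpha$ has ends $a,b\in V^{\bowtie}$, we put
\begin{equation}\label{eq:FW}
F_W(\alpha)=g\,k(a)\,k(b)\,m_\T(\alpha).
\end{equation}

\medskip
\noindent{\bf Theorem A.}
\emph{For every weighted triangulation $W$, the numbers $F_W(\alpha)$ are the values of a positive frieze on the cluster variables of $\A$.}
\medskip

We call $W$ \emph{reduced} if it satisfies the coprimality condition of Definition~\ref{def:reduced}. This is automatic if $S$ has boundary, and otherwise it is a finite test on $\T$ (Lemma~\ref{lem:test}). Let $\Sigma$ be the group of sign changes of the initial cluster which preserve the exchange relations. Its order is $2^c$, where $c$ is the corank of the exchange matrix modulo $2$. Our main result is the converse of Theorem A.

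\medskip
\noindent{\bf Theorem B.}
\emph{Every non-zero frieze of $\A$ is equal to $\varepsilon F_W$ for a unique $\varepsilon\in\Sigma$ and a unique reduced weighted triangulation $W$. In particular, the absolute values of a non-zero frieze form a positive frieze, and $W\mapsto F_W$ is a bijection from reduced weighted triangulations to positive friezes.}
\medskip

Theorem A contains the two main theorems of~\cite{bm} (Remark~\ref{rem:bm}). Theorem B contains the classification of~\cite{fetu} and the results of~\cite{fontaine} in types $A$ to $D$. It also shows that the positive friezes on a once-punctured closed surface are the multiples of those which equal $1$ on a cluster, and it gives a formula for the number of friezes on a punctured sphere.

Several of our tools come from earlier work. Matchings in a covering surface were used in~\cite{bpt,gmv}. The construction of friezes by rescaling the horocycles of the Farey tessellation is due to Felikson and Tumarkin, and for surfaces with $g=1$, Theorem A combines~\cite[Theorem 3.11]{fetu} with~\cite{bci}. Their classification starts from a boundary segment and uses the hyperbolic structure defined by a positive frieze. Neither is available here. Instead we find an invariant lattice, pull the Farey tessellation back along a map which may have folds and branch points, and show that these cannot survive unless some entry vanishes. This last step is in the spirit of the work of Edmonds~\cite{edmonds} and Gabai~\cite{gabai} on maps between surfaces.

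Section~\ref{sec:notation} contains the definitions, and Section~\ref{sec:polygon} recalls what we need about polygons. Theorem A is proved in Section~\ref{sec:construction}. Sections~\ref{sec:lattice} and~\ref{sec:systems} contain the arithmetic and the topological parts of the proof of Theorem B, which is completed in Section~\ref{sec:classification}. Section~\ref{sec:example} treats the sphere with four punctures.

\section{Notations and definitions}\label{sec:notation}

Let $S$ be a compact connected oriented surface with a finite non-empty set $M$ of marked points, at least one on each boundary component. Interior marked points are \emph{punctures}. We also fix two finite sets of interior points, disjoint from $M$ and from each other: the set $O$ of \emph{special points} and the set $Q$ of \emph{cone points}. These are the orbifold points of weights $2$ and $1/2$ in~\cite{fest}, and either set may be empty. We put $V=M\cup O$ and call the points of $V\cup Q$ \emph{distinguished}. As usual, we exclude spheres with at most three distinguished points, monogons with one interior distinguished point, and monogons, digons and triangles with none.

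Remove the punctures and the special points, and regard the cone points as orbifold points of order $2$. Let $\wt S$ be the universal cover of the result, and let $\G$ be its deck group. We add ideal points to $\wt S$ above the removed points, and write $\wt V$ for the set of all points above $V$. It has a $\G$-invariant cyclic order.

\begin{definition}
A \emph{chord} is a pair of distinct points of $\wt V$. It is \emph{simple} if it is the pair of ends of a lift of a path in $S$ whose interior is embedded and avoids the distinguished points.

A \emph{triangulation} $\T$ of $S$ is an ideal triangulation with vertex set $V$ in which each cone point is the end of one pending arc. It lifts to a $\G$-invariant triangulation $\wt\T$ of $\wt S$ with vertex set $\wt V$. The \emph{valence} $\val_\T(p)$ is the number of corners of triangles at $p$.
\end{definition}

An arc from $V$ to a cone point lifts to a chord $\{x,\sigma x\}$, where $\sigma\in\G$ is an involution. We identify it with the loop which encloses it, since that loop gives the same chord.

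\begin{definition}
A \emph{tagged arc} is the $\G$-orbit of a simple chord with at least one end above $M$, other than a boundary segment or a loop enclosing a single puncture or special point. Each end at a notchable puncture is tagged plain or notched, the two ends of a loop being tagged alike. All other ends are plain.
\end{definition}

Let $\A$ be the cluster algebra of $S$ with trivial coefficients~\cite{fst,fest}. We use its description by $\lambda$-lengths. Two horocycles at a cusp are \emph{conjugate} if their lengths have product $1$.

\begin{theorem}[\cite{penner,fst,foth,fest}]\label{thm:lambda}
The cluster variables of $\A$ are indexed by the tagged arcs. The homomorphisms $\A\to\R$ which are positive on cluster variables correspond bijectively to the decorated hyperbolic structures on $S$ with cusps at $V$ and cone angle $\pi$ at $Q$, in which boundary segments have $\lambda$-length $1$ and the horocycles at $O$ have length $1$. The value of a cluster variable is the $\lambda$-length of its tagged arc, a notched end being measured from the conjugate horocycle.
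\end{theorem}

Horocycles in $\HH$ correspond to non-zero vectors $\pm v\in\R^2$, and the $\lambda$-length between two of them is $|\det(v,w)|$. If a cusp has vector $v$ and its horocycle has length $h$, then its stabiliser is generated by $u\mapsto u+h\det(v,u)v$. Multiplying $v$ by $t$ divides $h$ by $t^2$, so the conjugate horocycle has vector $hv$.

\begin{definition}\label{def:matching}
Let $\T$ be a triangulation and $\{x,y\}$ a chord. If the chord is an edge of $\wt\T$, put $m_\T(x,y)=1$. Otherwise, let $P$ be the polygon formed by the triangles of $\wt\T$ which it crosses. Then $m_\T(x,y)$ is the number of ways of assigning to each vertex of $P$ lying strictly between $x$ and $y$, clockwise, a triangle of $P$ incident with it, so that no triangle is used twice. For a tagged arc $\alpha$, we write $m_\T(\alpha)$ for this number at any lift of $\alpha$.
\end{definition}

By Theorem~\ref{thm:bci} below, $m_\T(x,y)=m_\T(y,x)$.

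\begin{definition}\label{def:reduced}
A weighted triangulation $(\T,g,k)$ is \emph{reduced} if the numbers $k(a)k(b)m_\T(x,y)$ have greatest common divisor $1$. Here $\{x,y\}$ runs over all chords, and $a,b\in V^{\bowtie}$ run over the plain and notched versions of the points below $x$ and $y$.
\end{definition}

Finally, fix a triangulation $\T_0$ in which each special point is the inner vertex of a self-folded triangle. Every edge of $\wt\T_0$ has an end above $M$. Let $x_1,\dots,x_n$ be the corresponding cluster and $(b_{ij})$ its exchange matrix, and put
$$\Sigma=\Big\{\varepsilon\in\{\pm1\}^n:\ \prod_i\varepsilon_i^{b_{ij}}=1\text{ for all }j\Big\}.$$
Every cluster variable is a Laurent monomial times a polynomial in the elements $\prod_ix_i^{b_{ij}}$~\cite[Corollary 6.3]{fz4}. So for $\varepsilon\in\Sigma$, the substitution $x_i\mapsto\varepsilon_ix_i$ is an automorphism of $\A$ which multiplies each cluster variable by a sign. We write $\varepsilon F$ for its composite with a frieze $F$.

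\section{The case of a polygon}\label{sec:polygon}

Given a triangulated polygon $P$, there are unique positive numbers $(x,y)=(y,x)$, indexed by pairs of distinct vertices, which satisfy the Ptolemy relations and equal $1$ on the edges of the triangulation. They are the entries of the Conway--Coxeter frieze of $P$. By uniqueness, they do not change on passing to a subpolygon which is a union of triangles.

\begin{theorem}[{\cite[Theorem 1]{bci}}]\label{thm:bci}
The number $(x,y)$ counts the ways of assigning distinct incident triangles of $P$ to the vertices lying strictly between $x$ and $y$, in either direction around $P$.
\end{theorem}

The \emph{Farey tessellation} of $\HH$ has vertex set $\mathbb P^1(\Q)$. Two vertices are joined if their primitive vectors form a basis of $\Z^2$. The group $\PSL_2(\Z)$ acts simply transitively on oriented edges. The stabiliser of a triangle has order $3$ and permutes its vertices cyclically, and each involution fixes the midpoint of an edge. Hence an element is trivial if it fixes two adjacent triangles, or if it is unipotent and fixes one triangle.

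\begin{lemma}\label{lem:farey}
Let $\T$ be a triangulation of $S$. Suppose that $\varphi\colon\wt V\to\mathbb P^1(\Q)$ maps the vertices of each triangle of $\wt\T$ onto those of a Farey triangle, and that adjacent triangles have different images. Let $u_x$ be a primitive vector for $\varphi(x)$. Then
$$m_\T(x,y)=|\det(u_x,u_y)|$$
for every chord, and this equals $1$ only on the edges of $\wt\T$.
\end{lemma}

\begin{proof}
The induced map of dual trees is locally injective, hence injective. So $\varphi$ identifies each polygon of $\wt\T$ with a polygon of Farey triangles. The numbers $|\det(u_x,u_y)|$ therefore satisfy the Ptolemy relations, and they equal $1$ on edges. Now apply Theorem~\ref{thm:bci}. The last claim holds because Farey edges do not cross.
\end{proof}

\section{Construction of friezes}\label{sec:construction}

\begin{proof}[Proof of Theorem A]
Identify one triangle of $\wt\T$ with a Farey triangle and continue across the edges. This gives a map $\varphi$ as in Lemma~\ref{lem:farey}, equivariant for a homomorphism $\G\to\PSL_2(\Z)$. The vectors $u_x$ define a decorated hyperbolic structure on $S$ with $\lambda$-lengths $m_\T(x,y)$. The horocycle at an interior point $p\in V$ has length $\val_\T(p)$, since the generator of the stabiliser of a lift of $p$ shifts the triangles there by that many steps.

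For $x$ above $p$, replace $u_x$ by $\sqrt g\,k(p)u_x$. Boundary segments still have $\lambda$-length $1$, by~\eqref{eq:w3}. The horocycle at a special point now has length $1$, by~\eqref{eq:w2}. By~\eqref{eq:w1}, the horocycle at a notchable puncture $p$ has length $k(p^{\bowtie})/k(p)$, so its conjugate has vector $\sqrt g\,k(p^{\bowtie})u_x$. The $\lambda$-lengths of the tagged arcs are thus the positive integers~\eqref{eq:FW}, and Theorem~\ref{thm:lambda} applies.
\end{proof}

\begin{remark}\label{rem:bm}
Let $S$ be a disc with one puncture $0$, and take $g=k(0)=1$ and $k(0^{\bowtie})=\val_\T(0)$. Then $F_W$ equals $1$ on the cluster of $\T$, and its values are the matching numbers of~\cite{bm}. Indeed, the regions used there to define $m_{ij}$ are the parts of the triangles of $\wt\T$ cut off by a lift of the arc $D_{ij}$. So $m_{ij}=m_\T(D_{ij})$ by Theorem~\ref{thm:bci}. Also $m_{i0}=m_\T(D_{i0})$ and $m_{ii}=\val_\T(0)m_{i0}$, by~\cite[Theorem 3.4 and Lemma 4.5]{bm}. We recover Theorems A and B of~\cite{bm}, in the form extended by Thomas.
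\end{remark}

The index of a sublattice of $\Z^2$ is the greatest common divisor of the determinants of pairs of its generators. Hence, by Lemma~\ref{lem:farey},
\begin{equation}\label{eq:span}
\text{$W$ is reduced if and only if the vectors $k(a)u_x$ span $\Z^2$,}
\end{equation}
where $x\in\wt V$ and $a$ is a plain or notched version of the point below $x$. If $S$ has boundary, the ends of a boundary segment already give a basis.

For a prime $\ell$, let $V_\ell$ be the set of points of $V$ having a weight, plain or notched, which is not divisible by $\ell$. If $V_\ell=V$, the vectors in~\eqref{eq:span} span $\mathbb F_\ell^2$. So only finitely many primes matter in the following test.

\begin{lemma}\label{lem:test}
Let $S$ be closed. Then $W$ fails to be reduced if and only if, for some prime $\ell$, either $V_\ell$ is empty or the oriented edges of $\T$ can be labelled by elements $z\in\mathbb F_\ell\cup\{\infty\}$ so that:
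\begin{enumerate}
\item[(i)] reversing an edge replaces $z$ by $-1/z$;
\item[(ii)] turning to the next edge about the initial vertex replaces $z$ by $z+1$;
\item[(iii)] every edge leaving a point of $V_\ell$ has label $\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\langle w\rangle$ be a line in $\mathbb F_\ell^2$. Label each edge $x\to y$ of $\wt\T$ by the ratio $\det(w,u_y)/\det(w,u_x)$, with signs chosen so that $\det(u_x,u_y)=1$. The two moves replace $(u_x,u_y)$ by $(u_y,-u_x)$ and by $(u_x,u_x+u_y)$, so (i) and (ii) hold. Every labelling of $\wt\T$ satisfying (i) and (ii) arises in this way, as it is determined by one label. Condition (iii) says that $u_x\in\langle w\rangle$ for all $x$ above $V_\ell$. If this holds and $V_\ell\neq\emptyset$, then the line is $\G$-invariant, so the labelling descends to $\T$. The lemma now follows from~\eqref{eq:span}.
\end{proof}

\section{The lattice of a frieze}\label{sec:lattice}

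Let $\Lambda=\Z[x_1^{\pm1},\dots,x_n^{\pm1}]$. The $\lambda$-length $\lambda_{xy}$ of an edge of $\wt\T_0$ is a monomial in the $x_i$, hence a unit of $\Lambda$. Choose a linear order on $\wt V$ which induces the cyclic order. Working triangle by triangle, we find vectors $v_x\in\Lambda^2$ such that $\det(v_x,v_y)=\lambda_{xy}$ for every edge with $x<y$.

For positive real values of the $x_i$, these are the vectors of the horocycles in Theorem~\ref{thm:lambda}. An identity in $\Lambda$ can be checked at such values. So we obtain a homomorphism $\rho\colon\G\to\SL_2(\Lambda)/\{\pm1\}$ with the following properties.
\begin{itemize}
\item We have $\rho(\gamma)v_x=\pm v_{\gamma x}$, and the images of involutions have trace $0$.
\item Let $x$ lie above an interior point of $V$, and let $\gamma_x$ generate its stabiliser, turning in a direction which is the same for all $x$. Then $\rho(\gamma_x)=\pm U_x$, where
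$$U_x(u)=u+h_x\det(v_x,u)v_x.$$
Here $h_x\in\Lambda$ depends only on the orbit of $x$, and $h_x=1$ above $O$.
\item Put $v_x^{\bowtie}=h_xv_x$ for $x$ above a notchable puncture. The cluster variable of a tagged arc with lift $\{x,y\}$ is $\pm\det(v_x,v_y)$, with $v^{\bowtie}$ in place of $v$ at each notched end.
\end{itemize}

From now on $F$ is a non-zero frieze. It extends to a homomorphism $\Lambda\to\Q$. We apply this to $v_x$, $h_x$ and $\rho$ without changing the notation.

\begin{lemma}\label{lem:simple}
Let $\{x,y\}$ be a simple chord with $x$ above $M$. Then $\det(v_x,v_y)$ is a non-zero integer. It remains a non-zero integer if one or both vectors are replaced by their notched versions, where these are defined. In particular, $h_x\ne0$ above every notchable puncture.
\end{lemma}

\begin{proof}
This is clear for boundary segments and tagged arcs. Consider a loop enclosing a single puncture or special point, with its two ends tagged alike, and let $z$ be the appropriate lift of the enclosed point. Up to sign, the plain loop has value $\det(v_x,U_zv_x)=\pm h_z\det(v_x,v_z)^2$. This is a product of two values of $F$ on cluster variables, and the same holds with $v_x^{\bowtie}$ in place of $v_x$. Finally, the value of a loop notched at just one end is rational, and its square is, up to sign, the product of the plain and the doubly notched values.
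\end{proof}

In the next two proofs, curves avoid the distinguished points except at their ends. Traces are defined up to sign.

\begin{lemma}\label{lem:trace}
If $c$ is a simple closed curve and $C=\rho(c)$, then $t=\tr C$ is an integer.
\end{lemma}

\begin{proof}
Suppose first that $c$ is non-separating, or has points of $V$ on both sides. Then some simple path from $M$ to $V$ crosses $c$ exactly once. Its images under the powers of the Dehn twist about $c$ have values $\pm a_j$, where $a_j=\det(v,C^jw)$ for fixed vectors $v,w$. The $a_j$ are non-zero integers by Lemma~\ref{lem:simple}, and $ta_j=a_{j-1}+a_{j+1}$. So multiplication by $t$ preserves a non-zero subgroup of $\Z$, and $t\in\Z$.

Otherwise, $c$ bounds a subsurface $Y$ containing no point of $V$. Suppose that a prime $\ell$ divides the denominator of $t$. Then $C$ has eigenvalues $\mu^{\pm1}\in\overline{\Q}_\ell$ with $|\mu|_\ell>1$, and we work in an eigenbasis of determinant $1$. Join a point of $M$ to $c$ by a simple path $\alpha$, and let $v=(v_1,v_2)$ be the vector at its start. The loop $\alpha c\alpha^{-1}$ is simple, and the ends of its lift are distinct because $t\neq\pm2$. So $\det(v,Cv)\neq0$, which means that $v_1v_2\ne0$.

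The orbifold fundamental group of $Y$ has standard generators which are simple loops, and $c$ is a product of commutators of these and of loops around cone points. Let $\beta$ be one of the generators, with matrix $X=(X_{rs})$. The loops $\alpha c^j\beta c^{-j}\alpha^{-1}$ are Dehn twists of a simple loop. Hence
$$\det(v,C^jXC^{-j}v)=X_{21}v_1^2\mu^{-2j}+(X_{22}-X_{11})v_1v_2-X_{12}v_2^2\mu^{2j}$$
is an integer for all $j\in\Z$. Since it is $\ell$-adically bounded, $X_{12}=X_{21}=0$. So the matrices of all the generators commute. Those of the loops around cone points have trace $0$, hence order $4$. Therefore $C^4=1$, contradicting $|\mu|_\ell>1$.
\end{proof}

\begin{prop}\label{prop:lattice}
The vectors $v_x$ and $v_x^{\bowtie}$ span a $\rho(\G)$-invariant lattice $L_F\subset\Q^2$ on which $\det$ takes integer values.
\end{prop}

\begin{proof}
We resolve crossings by skein relations (cf.~\cite{mw}), in the form of the identity $X+X^{-1}=(\tr X)I$ in $\SL_2$. Cutting at a self-crossing writes a closed curve as $\alpha\beta$. Each of $\alpha$, $\beta$ and $\alpha\beta^{-1}$ can be drawn with fewer self-crossings. By Lemma~\ref{lem:trace} and induction, every element of $\rho(\G)$ has integer trace.

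Similarly, a path from $M$ to $V$ with a self-crossing can be written as $\alpha\beta\delta$, where $\beta$ is a loop at the crossing. The paths $\alpha\delta$ and $\alpha\beta^{-1}\delta$ can be drawn with fewer self-crossings. By Lemma~\ref{lem:simple} and induction, the determinant of two of our vectors is an integer if one of them lies above $M$. If $x$ and $y$ both lie above $O$, then $\tr(U_xU_y)=2-\det(v_x,v_y)^2$ is an integer, so the rational number $\det(v_x,v_y)$ is an integer too.

The span contains two independent vectors and pairs integrally with both, so it is a lattice. It is clearly invariant.
\end{proof}

\begin{definition}
A lattice $L\subset\Q^2$ is \emph{admissible} for $F$ if it contains $L_F$, is $\rho(\G)$-invariant, and $\det$ takes integer values on it.
\end{definition}

\section{Farey systems}\label{sec:systems}

Fix an admissible lattice $L$ and a basis of it. Then $\rho$ takes values in $\PSL_2(\Z)$, and $\varphi(x)=\Q v_x$ defines an equivariant map $\varphi\colon\wt V\to\mathbb P^1(\Q)$. By Lemma~\ref{lem:simple},
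\begin{equation}\label{eq:nonzero}
\varphi(x)\ne\varphi(y)\quad\text{for every simple chord $\{x,y\}$ with $x$ above $M$.}
\end{equation}
Moreover, $\rho(\gamma_x)$ is unipotent, and it is non-trivial unless $x$ lies above a puncture which is not notchable. The vectors at the ends of a boundary segment have determinant $\pm1$. They therefore form a basis of $L$, and $\varphi$ maps the segment to a Farey edge.

The aim of this section is to prove the following.

\begin{prop}\label{prop:triangulation}
There is a triangulation $\T$ of $S$ for which $\varphi$ satisfies the hypotheses of Lemma~\ref{lem:farey}.
\end{prop}

\begin{definition}
Let $\C$ be a finite family of simple curves in $S$, each of which is closed or has its ends in $V\cup Q$. Apart from their ends, the curves must avoid each other, the boundary and the distinguished points. Exactly one end must lie at each cone point. The components of the complement of $\C$, or of its preimage in $\wt S$, are called \emph{regions}. A point of $\wt V$ in the closure of a region is a \emph{corner} of it.

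A \emph{Farey system} is such a family, with an equivariant labelling of the regions in $\wt S$ by Farey triangles, such that the following hold.
\begin{enumerate}
\item[(S1)] The regions on the two sides of a lifted curve have distinct labels with a common edge. We call this edge the label of the curve.
\item[(S2)] If $x$ is a corner of a region, then $\varphi(x)$ is a vertex of its label.
\item[(S3)] Orient a lifted curve away from a point $x$ above $O$, and its label away from $\varphi(x)$. Then the region to the left of the curve is labelled by the triangle to the left of the edge.
\end{enumerate}
\end{definition}

A curve ending at a cone point lifts to a curve passing through a point above it. Note two consequences of (S3).
\begin{enumerate}
\item[(a)] If both ends of a lifted curve lie above $O$, they have different images under $\varphi$. Otherwise (S3) would give opposite answers at the two ends.
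\item[(b)] If $x$ lies above $O$, each Farey edge at $\varphi(x)$ labels exactly one curve leaving $x$. Indeed, some curve leaves $x$, since $\rho(\gamma_x)$ fixes no Farey triangle, and successive curves are labelled by successive edges in a fixed direction.
\end{enumerate}

\begin{lemma}\label{lem:exist}
For a suitable orientation of $\HH$, a Farey system exists.
\end{lemma}

\begin{proof}
By~\eqref{eq:nonzero}, the vertices of each triangle of $\wt\T_0$ have distinct images. Choose an equivariant continuous map $f\colon\wt S\to\HH$ which takes each triangle homeomorphically onto the ideal triangle spanned by these images. Only finitely many Farey edges cross such an ideal triangle. Label each of the resulting pieces of $\wt S$ by the Farey triangle containing its image, and let $\C$ be the locus across which the label changes.

Farey edges are disjoint, so this locus consists of disjoint curves. They do not meet the interior of a boundary segment, since that maps to a Farey edge. A point above a cone point maps to the midpoint of a Farey edge. The two triangles containing it are exchanged by an involution, so $f$ is a local homeomorphism there, and exactly one curve passes through it. Conditions (S1) and (S2) are clear.

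For $x$ above $O$, the triangles of $\wt\T_0$ at $x$ have the form $(x,y,\gamma_xy)$. Since $h_x=1$, we have
$$\det(v_x,v_y)\det(v_y,U_xv_y)\det(U_xv_y,v_x)=\det(v_x,v_y)^4>0.$$
So $f$ treats the orientations of all these triangles alike, for all such $x$. We orient $\HH$ so that it preserves them, and (S3) follows.
\end{proof}

\begin{lemma}\label{lem:kernel}
Let $c$ be a simple closed curve avoiding the distinguished points, with $\rho(c)=1$. Then $c$ bounds a disc which contains either no distinguished point, or just one puncture, which is not notchable.
\end{lemma}

\begin{proof}
Join $p\in M$ to $c$ by a simple path $\alpha$. A lift of the simple loop $\alpha c\alpha^{-1}$ has ends $x$ and $\gamma x$ with the same image under $\varphi$. By~\eqref{eq:nonzero}, $\gamma x=x$. So $c$ is null-homotopic or peripheral at $p$. Being simple, it bounds a disc containing no distinguished point or only $p$. In the second case $\rho(\gamma_x)=1$, so $p$ is not notchable.
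\end{proof}

Call a Farey system \emph{tight} if its lifted curves have two distinct ends in $\wt V$, no two of them give the same chord, none gives a boundary segment, and every interior point of $V$ is an end of a curve.

\begin{lemma}\label{lem:tighten}
Any Farey system can be made tight by deleting curves with no end in $O$, and relabelling regions with no corner above $O$.
\end{lemma}

\begin{proof}
If $c\in\C$ is closed, then $\rho(c)$ fixes the labels on both sides of a lift. So $\rho(c)=1$, and Lemma~\ref{lem:kernel} applies to $c$.

No curve joins two cone points. Indeed, the two corresponding involutions would exchange the same pair of adjacent Farey triangles, so the boundary $c$ of a neighbourhood of the curve would have $\rho(c)=1$. By Lemma~\ref{lem:kernel}, $S$ would be a sphere with at most three distinguished points.

Delete all closed curves and loops which bound discs with no distinguished point in their interior. Give each maximal such disc the label of the region just outside it. By (a), none of these loops is based in $O$. The result is a Farey system.

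We claim that, in any Farey system without such curves, each puncture is an end of a curve. Suppose that $p$ is not. For $x$ above $p$, the element $\rho(\gamma_x)$ then fixes a Farey triangle, so it is trivial. Hence $S$ is closed and $M=\{p\}$.

\noindent{\bf Case (I):} $O=\emptyset$. Then $Q=\emptyset$, and all the curves are closed curves around $p$. The region outside them carries the whole of $\G$, so $\rho(\G)$ fixes a Farey triangle. As $\wt V$ is a single orbit, $\varphi$ takes at most three values. But the four vertices of two adjacent triangles of $\wt\T_0$ are pairwise joined by simple chords. This contradicts~\eqref{eq:nonzero}.

\noindent{\bf Case (II):} $O\ne\emptyset$. A lifted curve with one end above $O$ has both ends above $O$. By (a) and (b), the set of values of $\varphi$ above $O$ is closed under Farey adjacency, so it is all of $\mathbb P^1(\Q)$. Hence there is a path from $p$ to $O$ whose lift has ends with equal images. Since the loop around $p$ lies in the kernel of $\rho$, this property persists when a strand of the path is pushed across $p$. Starting from $p$, we remove the self-crossings one at a time by pushing the crossing strand back along the path and across $p$. The resulting simple path contradicts~\eqref{eq:nonzero}.

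This proves the claim. It follows that no closed curve remains, since a closed curve around $p$ would force all curves at $p$ to be contractible loops. So every lifted curve gives a chord $\{x,y\}$. By~\eqref{eq:nonzero} and (a), its label is the edge $\varphi(x)\varphi(y)$.

Lifted curves giving the same chord thus have the same label, and the labels of the strips between them alternate. By (b), if there is more than one, they have no end above $O$. From each maximal family of such curves, keep the middle one if their number is odd and none if it is even, and relabel the strips accordingly. A family meeting a point above $Q$ is symmetric about the curve through that point, so this curve is kept. In the same way, delete all curves parallel to boundary segments. The claim applies to the resulting Farey system, which is therefore tight.
\end{proof}

Let $R\subset S$ be a region of a tight system and $\wt R$ a lift of it. Then $R$ contains no distinguished point, and $\wt R$ is a possibly infinite polygon bounded by non-crossing chords. In particular, each of its corners occurs only once on its boundary. The map $\varphi$ takes each side of $\wt R$ onto an edge of the label of $\wt R$, which we call the label of that side.

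\begin{lemma}\label{lem:region}
Suppose that $R$ is not a triangle. Then all its corners lie in $O$. Moreover, from any side $s$ of $R$ there is a simple path in $R$ to another side $s'$, whose lift joins two sides of $\wt R$ with the same label and no common end.
\end{lemma}

\begin{proof}
\noindent{\bf Case (I):} $R$ is a disc. By tightness it has at least four corners. By~\eqref{eq:nonzero}, a corner above $M$ does not share its image with any other corner. Traverse the boundary with $\wt R$ on the left, and call a side \emph{positive} if its image has the label of $\wt R$ on the left. By (S3), a side with an end above $O$ is positive.

If some side is not positive, both its ends lie above $M$. All the other corners then map to the third vertex of the label. This is impossible, as two of them are joined by a side. So every side is positive, and the images of the corners repeat with period $3$. There are therefore at least six corners, and none lies above $M$. We take $s'$ to be the side three steps after $s$.

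\noindent{\bf Case (II):} $R$ is not a disc. The stabiliser of $\wt R$ fixes its label, so $\rho$ induces a homomorphism $\chi\colon\pi_1(R)\to\Z/3$. Suppose that $\chi$ vanishes on a simple closed curve in $R$. By tightness, the disc given by Lemma~\ref{lem:kernel} contains no curve of $\C$ and no puncture, so it lies in $R$. Thus $\chi$ is non-zero on every simple closed curve which is not contractible in $R$.

A one-holed torus contains simple curves $a$, $b$, $ab$, $ab^{-1}$, and $\chi$ vanishes on one of them. Hence $R$ has genus $0$, and so it has at least two boundary components. Given a corner or side of $R$, join it by a simple path to a corner or side, respectively, on another component. Let $b$ be a curve parallel to the first component. Since $\chi(b)\ne0$, Dehn twists about $b$ move the image of the far end of the lifted path through all three vertices, or all three edges, of the label. So we can make the images of the two ends agree. For a corner above $M$ this contradicts~\eqref{eq:nonzero}. For a side it gives the required path, since the two lifted sides lie on different boundary components of $\wt R$.
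\end{proof}

If $O$ is empty, Lemma~\ref{lem:region} already shows that all regions are triangles. In general we move a bad region towards $M$.

\begin{proof}[Proof of Proposition~\ref{prop:triangulation}]
Tight systems exist, by Lemmas~\ref{lem:exist} and~\ref{lem:tighten}. It is enough to show that all their regions are triangles. A tight system is then a triangulation, and (S1) says that adjacent triangles have different images.

Suppose otherwise. Among all tight systems, and all paths from a point of $M$ into a region $R$ which is not a triangle, choose those for which the number $r$ of crossings of the path with the system is least. By Lemma~\ref{lem:region}, $r\geq1$. The path enters $R$ through a side $s$ from a region $\Delta$, which is a triangle by minimality.

Let $\beta$ be a path from $s$ to $s'$ as in Lemma~\ref{lem:region}, with ends away from the cone points, and let its lift join $\tilde s$ to $\tilde s'$. Since $\Delta\ne R$, the sides $s$ and $s'$ lie on different curves. Neither is a boundary segment, as their ends lie above $O$. Remove short intervals from $s$ and $s'$ around the ends of $\beta$, and insert the two long sides of a thin band along $\beta$. The regions beyond $\tilde s$ and $\tilde s'$ have the same label, and we give this label to the lifted band, extending equivariantly. Nothing changes near the distinguished points, so we obtain a Farey system.

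Lifts of the band are attached to $\tilde s$ once and to $\tilde s'$ at most twice; the latter happens only if $s'$ ends at a cone point. So the new region containing the lift of $\Delta$ beyond $\tilde s$ has corners at both ends of $\tilde s$ and at one or both ends of $\tilde s'$. In particular, it has two distinct corners above $O$ with the same image.

Now apply Lemma~\ref{lem:tighten}. The region can only grow, and it keeps these two corners, so it does not become a triangle. The initial part of our path reaches it with at most $r-1$ crossings. This contradicts the choice of $r$.
\end{proof}

\section{Classification of friezes}\label{sec:classification}

\begin{prop}\label{prop:bijection}
Each lattice $L$ admissible for $F$ determines a weighted triangulation $W(L)$ such that $F_{W(L)}=|F|$ on cluster variables. It is reduced if and only if $L=L_F$. If $F$ is positive, then $L\mapsto W(L)$ is a bijection from admissible lattices to weighted triangulations $W$ with $F_W=F$.
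\end{prop}

\begin{proof}
Let $g$ be the covolume of $L$, so that $\det=g\det_L$, where $\det_L$ is computed in a positively oriented basis of $L$. For $x$ above $p$, write
$$v_x=k(p)u_x,\qquad v_x^{\bowtie}=\pm k(p^{\bowtie})u_x,$$
with $u_x\in L$ primitive and $k(p),k(p^{\bowtie})$ positive integers. Let $\T$ be as in Proposition~\ref{prop:triangulation}. By Lemma~\ref{lem:farey}, the edges of $\wt\T$ are the chords with $|\det_L(u_x,u_y)|=1$, so $\T$ is determined by $L$. The same lemma shows that $|F|$ is given by~\eqref{eq:FW}.

Condition~\eqref{eq:w3} holds because boundary segments have value $1$. For an interior point $p$ we have
$$U_x(u)=u+h_x\,g\,k(p)^2\det\nolimits_L(u_x,u)\,u_x.$$
So $\rho(\gamma_x)$ shifts the Farey triangles at $\varphi(x)$ by $|h_x|gk(p)^2$ steps, while $\gamma_x$ shifts the triangles of $\wt\T$ at $x$ by $\val_\T(p)$ steps. Equating these gives~\eqref{eq:w1} and~\eqref{eq:w2}. Thus $W(L)=(\T,g,k)$ is a weighted triangulation. By~\eqref{eq:span}, it is reduced exactly when $L=L_F$.

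The lattice $L$ is spanned by the vectors $v_x/k(p)$, so it is determined by $W(L)$. Finally, suppose that $F=F_W$. The vectors $v_x$ and the vectors $\sqrt g\,k(p)u_x$ in the proof of Theorem A define the same decorated hyperbolic structure. They therefore agree up to signs after a linear change of coordinates of determinant $\pm1$. This change takes $\sqrt g\,\Z^2$ to an admissible lattice $L$ with $W(L)=W$.
\end{proof}

\begin{proof}[Proof of Theorem B]
Let $F$ be a non-zero frieze and put $W=W(L_F)$. By Proposition~\ref{prop:bijection}, $W$ is reduced and $|F|=F_W$. So $F$ and $|F|$ both satisfy the exchange relations of the initial seed. The two monomials in each such relation must then have the same sign under $F$. This says that the vector $\varepsilon$ of signs of $F(x_1),\dots,F(x_n)$ lies in $\Sigma$. The friezes $F$ and $\varepsilon F_W$ agree on the initial cluster, so they are equal.

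Clearly $F$ determines $\varepsilon$ and $F_W$. Applying Proposition~\ref{prop:bijection} to the positive frieze $F_W$ shows that only one reduced weighted triangulation gives rise to it.
\end{proof}

\begin{cor}
Let $S$ be a closed surface with one puncture and no orbifold points. Its positive friezes are the functions $g\,m_\T$, where $\T$ is a triangulation and $g$ is a positive integer. The pair $(\T,g)$ is determined by the frieze.
\end{cor}

\begin{proof}
Conditions~\eqref{eq:w1}--\eqref{eq:w3} are empty, and $W$ is reduced if and only if the single weight is $1$.
\end{proof}

On a sphere, reducedness can be removed from the count altogether. Write $\tau(j)$ for the number of divisors of $j$, with $\tau(j)=0$ if $j\notin\Z$.

\begin{cor}\label{cor:sphere}
Let $S$ be a sphere with $N\ge4$ punctures and no orbifold points. Put
$$A_g=\sum_\T\prod_{p\in M}\tau\big(\val_\T(p)/g\big),$$
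where $\T$ runs over the triangulations up to the pure mapping class group. Up to this group, the number of positive friezes is
$$A_1-2A_2-3A_3-5A_5.$$
\end{cor}

\begin{proof}
Let $F$ be a positive frieze, and let $L_F$ have covolume $g_F$. The group $\G$ is generated by the elements $\gamma_x$, and $U_x(u)=u+\det(v_x^{\bowtie},u)v_x$. So every lattice containing $L_F$ on which $\det$ is integral is invariant, and hence admissible. The number of lattices containing $L_F$ with index $j$ is the divisor sum $\sigma_1(j)$. By Proposition~\ref{prop:bijection}, for each $g\mid g_F$ there are $\sigma_1(g_F/g)$ weighted triangulations $(\T,g,k)$ giving $F$, and there are no others. With $\mu$ the M\"obius function, we have
$$\sum_{g\mid g_F}g\mu(g)\,\sigma_1(g_F/g)=1.$$

The pure mapping class group acts freely on triangulations, since a non-trivial rotation of the sphere has only two fixed points. By Theorem B it also acts freely on positive friezes. As $A_g$ counts the orbits of weighted triangulations with the given $g$, the number of orbits of friezes is $\sum_gg\mu(g)A_g$. The valences sum to $6N-12$, so $A_g=0$ for $g\ge6$.
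\end{proof}

We close this section by noting the limits of Theorem B.

\begin{remark}
Zero entries cannot be allowed. For every integer $j$, the cyclic sequence $-1,\,j,\,-1-j,\,-1,\,0$ satisfies the exchange relations of type $A_2$.
\end{remark}

\begin{remark}
For a general cluster algebra, the absolute values of a non-zero frieze need not form a frieze. In rank $2$, the relations $x_{i-1}x_{i+1}=x_i^3+1$ have the solution
$$\dots,\ 732,\ -13,\ -3,\ 2,\ -3,\ -13,\ 732,\ \dots$$
All its terms are integers, because four consecutive cluster variables generate the algebra~\cite{bfz}. They are non-zero, because their absolute values increase away from $2$. However, $2\cdot13\neq3^3+1$. Our methods do not apply to the exceptional mutation-finite types, and we make no claim about them.
\end{remark}

\section{An Example}\label{sec:example}

Let $S$ be the sphere with four punctures. There are six combinatorial types of triangulation, distinguished by their valences. The table gives the order of the rotation group of each type, the resulting number of orbits under the pure mapping class group, and the number of choices of $k$ for each $g$.
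$$
\begin{array}{c|c|c|ccc}
\text{valences}&\text{rotations}&\text{orbits}&g=1&g=2&g=3\\ \hline
3,3,3,3&12&2&16&0&1\\
4,4,2,2&4&6&36&4&0\\
5,5,1,1&2&12&4&0&0\\
6,3,2,1&1&24&16&0&0\\
8,2,1,1&2&12&8&0&0\\
9,1,1,1&3&8&3&0&0
\end{array}
$$
Hence $A_1=800$, $A_2=24$, $A_3=2$ and $A_5=0$. By Corollary~\ref{cor:sphere}, there are $800-48-6=746$ positive friezes up to the pure mapping class group.

To see why reducedness is needed, take the triangulation with valences $9,1,1,1$. It consists of three self-folded triangles at a puncture $p$, together with one further triangle. Put $g=1$ and $k(p)=k(p^{\bowtie})=3$, all other weights being $1$. The three arcs from $p$ to the other punctures have value $3$. So do the three arcs which complete them to a tetrahedron, since each joins two neighbours of a lift of $p$ which are three steps apart.

The same frieze is therefore given by the tetrahedral triangulation with $g=3$ and all weights equal to $1$, and this is its reduced description. Each of the two tetrahedral orbits has $\sigma_1(3)=4$ non-reduced descriptions with $g=1$. These account for the eight orbits in the last row of the table.

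\end{document}
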